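# On high dimensional Ising models with missing data: the optimal exponent for polynomial time estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider learning an Ising model of width $\lambda$ on $p$ variables when each entry of each observation is recorded only with probability $q$. Goel, Kane and Klivans gave a fast algorithm whose sample size bound is exponential in $1/q$, and asked whether this dependence can be improved. We determine the best exponent of $1/q$ for polynomial time procedures, up to an absolute constant factor. Let $\alpha$ be the smallest nonzero interaction and let $\kappa=\lambda+\log(1/\alpha)/\log\{e+\log(1/\alpha)/\lambda\}$. A truncated, noise corrected exponential score recovers the graph from $\alpha^{-4}(2/q)^{O(\kappa)}\log p$ observations, in time nearly quadratic in $p$, even when the missing rates are unknown and unequal. Conversely, for $\lambda$ above an absolute constant and $\alpha\le1/8$, no polynomial time procedure succeeds with $\mathrm{poly}(p)\,q^{-c\kappa}$ observations unless NP = RP, where $c>0$ is absolute. With unlimited computation the exponent is exactly two.

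## 1 Introduction

Binary measurements on many interacting units arise in sensor networks, voting records and neural recordings. The Ising model describes such data through
$$
\mathrm{pr}(X=x)\propto\exp\Big(\sum_{i<j}\beta_{ij}x_ix_j+\sum_ih_ix_i\Big),\qquad x\in\{-1,1\}^p. \tag{1}
$$
Its graph joins $i$ and $j$ when $\beta_{ij}\ne0$, and its width is $\max_i(|h_i|+\sum_j|\beta_{ij}|)$. With complete data, bounded width and interactions bounded away from zero, the graph can be found quickly from $O(\log p)$ observations. In practice many entries are missing or recorded with the wrong sign. Our goal is to find how many observations a polynomial time procedure needs in that case.

Suppose that the width is at most $\lambda$ and that each entry is recorded with probability $q$. The sample size bound of Goel, Kane and Klivans (2019) contains the factor $\exp\{O(\lambda/q)\}$. They left open both the improvement of this factor and the case of unknown, unequal missing rates. There are two obstacles. 1) The exactly unbiased score is a product of many corrected factors, and it can be exponentially large in $1/q$. 2) Pairwise moments determine the model, so an information theoretic argument cannot explain an exponent larger than two once factors polynomial in $p$ are allowed. A computational lower bound is needed, and its proof must generate data from a model whose parameters it cannot compute.

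We approach both obstacles with the principle that Jiang, Zhou, Liu and Ma (2023) used for high dimensional Poisson regression: replace a nonlinear function of unobserved variables by a function of their noisy versions that has the same conditional mean. For obstacle 1), we correct only the low degree part of an exponential score. For obstacle 2), we use the correction to imitate an edge. The neighbors of two spins are noisy measurements of those spins. From them we build a surrogate for $X_1X_2$ that stays unbiased after conditioning on several neighbors. Tilting the neighbors by this surrogate has the same effect on low order marginals as adding the edge $\{1,2\}$. We then let the solution of a hard problem decide which of the two explanations is the true one.

Our contributions are as follows. First, we give a nearly quadratic time estimator with sample size polynomial in $1/q$, which allows unknown and unequal missing rates. Second, we show that recovering the graph from all marginals of order up to a constant times $\kappa$ is NP-hard under randomized reductions. Third, we deduce that the exponent of our estimator is optimal among polynomial time procedures, up to an absolute constant factor.

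Section 2 reviews related work. Section 3 gives the model and the estimator, and Section 4 states the results. Section 5 treats computation and Section 6 concludes. The theorems are proved in Appendix A, using lemmas proved in Appendix B.

## 2 Related Works and Notations

For complete data, efficient procedures on arbitrary graphs were developed by Bresler (2015), Vuffray et al. (2016) and Klivans and Meka (2017). We use the exponential loss of Vuffray et al. For missing data, Hamilton, Koehler and Moitra (2017) obtained a bound that is doubly exponential in the degree. Goel et al. (2019) combined an unbiased gradient with multiplicative updates, and our estimator modifies theirs. Corrected scores go back to Stefanski (1989) and Nakamura (1990).

The closest positive result is that of Jayakumar et al. (2026). Using polynomial approximation, they showed that moments of order $O(\lambda)$ suffice for efficient learning at fixed accuracy. A bound polynomial in $1/q$ can be derived from this by estimating all those moments. Our upper bound shares the approximation idea, but avoids listing the moments. The matching lower bound is the main result of this paper.

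Bresler, Gamarnik and Shah (2014) and Montanari (2015) proved hardness of estimation from the sufficient statistics alone. Their results do not apply here, because incomplete samples also reveal higher order marginals. Bogdanov, Mossel and Vadhan (2008) proved hardness in the presence of hidden vertices, and Risteski and Vuong (2026) studied the hardness of learning to generate new samples. Our models have no permanently hidden vertices, and they are easy to learn from complete data.

The lower bound borrows three techniques. Encodings whose small parts can be simulated without a witness come from Kilian, Petrank and Tardos (1997) and Ishai, Sahai and Wagner (2003); Broadbent and Grilo (2020) applied such encodings to a problem about marginals. Representing a spin by the phase of a large subgraph follows Sly (2010). The exchange argument in Lemma B.4 is due to van den Berg (1993).

### Notations

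We write $e_r$ for the elementary symmetric polynomial of degree $r$, and $x_S$ for the restriction of $x$ to $S$. A polynomial is multilinear if it has degree at most one in each variable. The size of a Boolean circuit $\Phi$ is $|\Phi|$. Distances between distributions are in total variation, and $C$ denotes an absolute constant. Define
$$
\kappa(\lambda,\epsilon)=\lambda+\frac{\log(1/\epsilon)}{\log\{e+\log(1/\epsilon)/\lambda\}}.
$$

## 3 Model, Estimation and Sample Size Exponents

### 3.1 Problem Formulation: Ising model with incomplete data

Let $X$ follow (1). We observe independent copies of a corrupted vector $W$.

- In the *missing model*, $W_i=X_i$ with probability $q_i$, and $W_i=0$ otherwise.
- In the *flip model*, $W_i=X_i$ with probability $(1+q_i)/2$, and $W_i=-X_i$ otherwise.

The corruptions are independent of each other and of $X$. Let $q$ be a lower bound on the $q_i$. In both models, every multilinear polynomial $P$ satisfies
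$$
E\{P(W_1/q_1,\ldots,W_p/q_p)\mid X\}=P(X). \tag{2}
$$
This relation takes the place of the Gaussian moment identity in Jiang et al. (2023).

### 3.2 General Estimation Strategy

Fix a vertex $j$. Let $z(u)$ be the vector $u$ with its $j$th entry replaced by 1. Put $\theta_j^*=h_j$ and $\theta_i^*=\beta_{ij}$ for $i\ne j$. Then $\theta^*$ minimizes the convex loss
$$
\mathcal L(\theta)=E\exp\{-X_j\theta^{\rm T}z(X)\}.
$$
Write $t_i=\tanh\theta_i$. For $x\in\{-1,1\}^p$ and $z=z(x)$, factoring the exponential gives
$$
\frac{\partial}{\partial\theta_l}e^{-x_j\theta^{\rm T}z}
=\Big(\prod_i\cosh\theta_i\Big)(t_l-x_jz_l)\sum_{r\ge0}(-x_j)^re_r(t_iz_i:i\ne l). \tag{3}
$$
The symmetric polynomial of degree $r$ is at most $\lambda^r/r!$ in absolute value, but correcting it through (2) can multiply it by $q^{-r}$. We therefore discard the terms beyond a degree $D$ before correcting. For $u\in\mathbb R^p$ and $z=z(u)$, define
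$$
g_l(\theta;u)=\Big(\prod_i\cosh\theta_i\Big)\sum_{\nu=\pm1}\frac{1+\nu u_j}{2}(t_l-\nu z_l)\sum_{r=0}^D(-\nu)^re_r(t_iz_i:i\ne l). \tag{4}
$$
This is multilinear in $u$. For a target accuracy $\epsilon$, let $D$ be the smallest integer such that
$$
D\ge e\lambda,\qquad (e\lambda/D)^D\le\epsilon^2e^{-4\lambda}/(32\lambda). \tag{5}
$$

Suppose that $2n$ observations are available. In the missing model, let $\hat q_i$ be the larger of $q/2$ and the fraction of the first $n$ observations in which entry $i$ is recorded. In the flip model, let $\hat q_i=q_i$. Divide entry $i$ of each remaining observation by $\hat q_i$, and call the results $U^{(1)},\ldots,U^{(n)}$. Set
$$
G=2e^{2\lambda}(2/q)^{D+2},\qquad \eta=G^{-1}\{2\log(2p)/n\}^{1/2}.
$$
Starting from $T^{(0)}=0$, iterate
$$
\theta_l^{(m)}=-\lambda\frac{\sinh(\eta T_l^{(m-1)})}{\sum_i\cosh(\eta T_i^{(m-1)})},\qquad
T^{(m)}=T^{(m-1)}+g(\theta^{(m)};U^{(m)}). \tag{6}
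$$
Let $\hat\theta=n^{-1}\sum_{m=1}^n\theta^{(m)}$. For $i<j$, the estimator $\hat\beta_{ij}$ is the $i$th entry of $\hat\theta$.

### 3.3 Sample size exponents

Fix $\lambda$ and $\alpha$. Consider the models of width at most $\lambda$ whose nonzero interactions have absolute value at least $\alpha$. Take the missing model with a common known rate $q$, where $1/q$ is an integer.

A procedure has *exponent* $s\ge0$ if there is a constant $b\ge1$ such that, for all $p$, all $q$ and all these models, it returns the graph with probability at least $2/3$ from $\lceil bp^bq^{-s}\rceil$ observations. Let $s_{\rm stat}$ be the infimum of the exponents of all procedures. Let $s_{\rm poly}$ be the infimum over randomized procedures whose running time is polynomial in $p$ and $1/q$. Both $b$ and the degree of this polynomial may depend on $\lambda$ and $\alpha$.

## 4 Theoretical Properties

### 4.1 Conditions

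- **(C1)** The width is at most a known number $\lambda\ge1$.
- **(C2)** Every $q_i$ is at least a known number $q>0$. The $q_i$ are known in the flip model and may be unknown in the missing model.
- **(C3)** Every nonzero $\beta_{ij}$ satisfies $|\beta_{ij}|\ge\alpha$, where $0<\alpha\le1/8$.

Condition (C1) allows unbounded degrees and long range dependence. Condition (C2) allows a different rate for each variable. Condition (C3) is a minimal signal condition, needed only for graph recovery.

### 4.2 Consistency

**Theorem 1.** *Assume (C1) and (C2), and let $0<\epsilon,\delta<1$. Then $D\le C\kappa(\lambda,\epsilon)$. If*
$$
n\ge C\lambda^2e^{12\lambda}\epsilon^{-4}(2/q)^{2D+4}\log(2p/\delta),
$$
*then $\max_{i<j}|\hat\beta_{ij}-\beta_{ij}|\le\epsilon$ with probability at least $1-\delta$.*

Under (C3), we take $\epsilon=\alpha/3$ and keep the pairs with $|\hat\beta_{ij}|>\alpha/2$. This recovers the graph. Theorem 1 thus replaces exponential dependence on $1/q$ by polynomial dependence, and it covers unknown, unequal missing rates. Its exponent grows with $\lambda$ and $1/\alpha$. The next result shows that this growth is not statistically necessary.

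**Theorem 2.** *For all $\lambda\ge1$ and $0<\alpha\le1/8$, we have $s_{\rm stat}=2$.*

### 4.3 Hardness of learning from low order marginals

**Theorem 3.** *There is an absolute constant $\lambda_0$ with the following property. Fix $\lambda\ge\lambda_0$ and $0<\alpha\le1/8$. There is an integer $k\ge1$ with $k+1\ge\kappa(\lambda,\alpha)/312$ such that every sufficiently large circuit $\Phi$ with exactly one satisfying assignment determines an Ising model with these properties.*

*(a) It has zero fields, satisfies (C1) and (C3), and has maximum degree at most $16k+2$. Its dimension $p\ge|\Phi|$ is polynomially bounded in $|\Phi|$ and computable in polynomial time.*

*(b) Vertices 1 and 2 are adjacent if and only if the first bit of the satisfying assignment is 1.*

*(c) Given $\Phi$, a set $S$ of at most $k$ vertices and $\zeta>0$, a randomized algorithm samples $X_S$ to within distance $\zeta+2^{-|\Phi|}$, in time polynomial in $|\Phi|$ and $1/\zeta$.*

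The algorithm in (c) is not given the satisfying assignment. The low order marginals are therefore easy to compute, although the edge that they determine is hard to find.

**Corollary 1.** *Let $\lambda,\alpha,k$ be as in Theorem 3, and fix $A>0$. Unless NP = RP, no polynomial time procedure recovers the graph under (C1) and (C3) from all marginal probabilities of order at most $k$, given to accuracy $p^{-A}$.*

### 4.4 The optimal exponent

**Theorem 4.** *Let $\lambda\ge\lambda_0$ and $0<\alpha\le1/8$. If NP $\ne$ RP, then*
$$
\kappa(\lambda,\alpha)/312\le s_{\rm poly}\le C\kappa(\lambda,\alpha).
$$
*The same bounds hold in the flip model.*

Theorems 2 and 4 show that the statistical and computational exponents can be arbitrarily far apart. In particular, a polynomial time procedure cannot attain a bound of the form $C_{\lambda,\alpha}\,q^{-s}\log p$ with an absolute constant $s$. The gap occurs on graphs of bounded degree and without external fields.

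## 5 Numerical Implementation

The score (4) can be evaluated without listing its monomials. Multiplying the factors $1+t_iz_iv$ as polynomials in $v$, and discarding powers above $D$, gives $e_0,\ldots,e_D$ in $O(pD)$ operations. The values with index $l$ omitted follow from
$$
e_0^{(-l)}=1,\qquad e_r^{(-l)}=e_r-t_lz_le_{r-1}^{(-l)}.
$$

**Algorithm 1.**

- Step 1. Compute the $\hat q_i$ and the vectors $U^{(m)}$.
- Step 2. For each vertex, run (6), evaluating (4) by the recursion above.
- Step 3. Average the iterates, and threshold at $\alpha/2$ if the graph is required.

The total cost is $O(np^2D)$ arithmetic operations and elementary function evaluations. Rounding to polynomially many bits adds a negligible amount to the bias in (A.1) below, so the procedure is also polynomial in the bit model.

## 6 Conclusion and discussion

Assuming NP $\ne$ RP, the best exponent of $1/q$ for polynomial time learning of Ising models has order $\kappa(\lambda,\alpha)$. A corrected score attains this order. A corrected surrogate for a single interaction shows that it cannot be improved.

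The constant factor in the exponent is not determined here. Our lower bound concerns guarantees that are uniform in $q$, and its proof lets $q$ decrease polynomially in $p$. It does not give hardness at a fixed $q$. Finally, the estimator behind Theorem 2 uses a number of observations polynomial in $p$. We do not know whether an inefficient estimator can combine logarithmic dependence on $p$ with an absolute exponent of $1/q$.

## Appendix A

### A.1 Proof of Theorems in Section 4.2

#### Proof of Theorem 1

Put $\ell=\log(1/\epsilon)$ and $v=\ell/\lambda$. The ratio $\kappa/\lambda=1+v/\log(e+v)$ is at least an absolute constant times $(e+v)^{1/2}$. Also, $\kappa\log(e+v)\ge\lambda+\ell$. Hence, for large $C$, the integer $D'=\lceil C\kappa\rceil$ satisfies
$$
D'\log\{D'/(e\lambda)\}\ge C(\lambda+\ell)/2.
$$
This implies (5), so $D\le D'$.

Let $\gamma=\epsilon^2e^{-6\lambda}/(288\lambda)$. By the Chernoff bound, $\max_i|q_i/\hat q_i-1|\le\gamma$ except with probability at most $2p\exp(-nq\gamma^2/12)\le\delta/2$. Condition on the first half of the sample and assume this event.

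Fix $j$ and let $\|\theta\|_1\le\lambda$. Then $\prod_i\cosh\theta_i\le e^\lambda$. If all $|z_i|\le B$, then $|e_r|\le(\lambda B)^r/r!$. Taking $B=2/q$ in (4) gives
$$
\|g(\theta;U)\|_\infty\le e^\lambda\cdot B\cdot2B\cdot e^\lambda B^D=G.
$$

We next bound the bias. At $x\in\{-1,1\}^p$, expressions (3) and (4) differ by at most
$$
2e^\lambda\sum_{r>D}\lambda^r/r!\le2e^\lambda(e\lambda/D)^D.
$$
By multilinearity, $E\{g(\theta;U)\mid X=x\}=g(\theta;x')$, where $x_i'=q_ix_i/\hat q_i$. For complex $u$ with $\|u\|_\infty\le2$, formula (4) gives $|g_l(\theta;u)|\le9e^{3\lambda}$. Apply the Schwarz lemma to
$$
w\mapsto g_l\{\theta;x+w(x'-x)\}-g_l(\theta;x),\qquad |w|\le1/\gamma.
$$
It gives $|g_l(\theta;x')-g_l(\theta;x)|\le18e^{3\lambda}\gamma$. Combining the two errors,
$$
\|Eg(\theta;U)-\nabla\mathcal L(\theta)\|_\infty\le\epsilon^2e^{-3\lambda}/(8\lambda). \tag{A.1}
$$

Recursion (6) is the exponential weights algorithm on the $2p$ vertices of the $l_1$ ball of radius $\lambda$, with linear losses in $[-\lambda G,\lambda G]$. Write $g^{(m)}=g(\theta^{(m)};U^{(m)})$. The standard regret bound (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2) gives
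$$
\sum_{m=1}^n(\theta^{(m)}-\theta^*)^{\rm T}g^{(m)}\le\lambda G\{2n\log(2p)\}^{1/2}.
$$
Each summand differs from its conditional mean given the past by at most $4\lambda G$. Azuma's inequality, (A.1) and convexity now show that, with probability at least $1-\delta/(2p)$,
$$
\mathcal L(\hat\theta)-\mathcal L(\theta^*)
\le5\lambda G\{2\log(2p/\delta)/n\}^{1/2}+\epsilon^2e^{-3\lambda}/4
\le\epsilon^2e^{-3\lambda}/2.
$$
Lemma B.1 and a union bound over $j$ complete the proof. ∎

#### Proof of Theorem 2

Take $p=2$, zero fields and $\beta_{12}\in\{0,\alpha\}$. An observation has the same distribution under both models unless both entries are recorded. The two sample distributions are therefore within distance $nq^2$, which gives $s_{\rm stat}\ge2$.

For the converse, estimate the first and second moments by averaging $W_i/q$ and $W_iW_j/q^2$. By Bernstein's inequality, $n\ge Cq^{-2}\zeta^{-2}\log(2p)$ observations give uniform error at most $\zeta\le1$ with probability at least $2/3$. Choose any model $\mu'$ of width at most $\lambda$ whose moments are within $\zeta$ of the estimates. The true model $\mu$ is one candidate.

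The sum of the two Kullback–Leibler divergences between $\mu$ and $\mu'$ is the inner product of their parameter difference and their moment difference. It is at most $4\lambda p\zeta$. Pinsker's inequality gives $\|\mu-\mu'\|_1\le2(\lambda p\zeta)^{1/2}$. Applying Lemma B.1 under each model and adding,
$$
e^{-3\lambda}(\beta_{ij}-\beta'_{ij})^2\le e^\lambda\|\mu-\mu'\|_1.
$$
Taking $\zeta=c_{\lambda,\alpha}/p$ with $c_{\lambda,\alpha}$ small makes every error at most $\alpha/3$. Thresholding then recovers the graph. ∎

### A.2 Proof of Theorem 3

Let $\phi$ be the expansion constant in Section B.4, and put $\lambda_0=192/\phi+19$. In this proof, polynomial bounds may depend on the fixed $\lambda$ and $\alpha$.

**Step i: the surrogate.** Put $\ell=\log(1/\alpha)$ and $k_1=\lfloor\ell/\{40\log(e+\ell/\lambda)\}\rfloor$. Fix a rational $\omega\in[\alpha,2\alpha]$. We apply Lemma B.2 with $K=4k$ in one of two ways.

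If $k_1<\lambda/10$, take $k=\lfloor\lambda/52\rfloor$ and $\tau=0.99$. Part (b) of the lemma gives $f$ with $d=16k+1$ and $|f|\le2$. Here $\kappa\le5\lambda+40\le312(k+1)$.

Otherwise, take $k=k_1$ and a rational $\tau\in[\lambda/(40k),\lambda/(20k)]$, so that $\tau\le1/2$. Part (a) gives $f$ with $d=8k+1$. Since $\ell\ge40$ in this case,
$$
|f|\le\tau^{-2d}\le(40k/\lambda)^{18k}\le e^{0.45\ell}\le1/(4\alpha).
$$
Here $\kappa\le50(k+1)$.

In both cases $\omega|f|\le1/2$ and $\tau\ge\alpha$. For $o,o'\in\{-1,1\}^d$, write $\xi_l=o_lo_l'$ and define
$$
P_a(o,o')=4^{-d}\{1+(1-a)\omega f(\xi)\},\qquad a\in\{0,1\}.
$$
Since $f$ is odd and rational valued, these are probability distributions with a common denominator $R$.

**Step ii: the constraints.** Fix maps $\psi_0,\psi_1$ that send the uniform distribution on $\{1,\ldots,R\}$ to $P_0,P_1$. Consider the constraints
$$
\Phi(w)=1,\qquad \iota\in\{1,\ldots,R\},\qquad (o,o')=\psi_{w_1}(\iota).
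$$
Represent each sign as $(-1)^{\rm bit}$ and introduce one variable for each gate. The constraints become a polynomial size system of quadratic equations over $\mathbb F_2$, with one solution for each $\iota$. Under a uniform solution, the outputs $(o,o')$ have distribution $P_a$, where $a$ is the first bit of the satisfying assignment. Constructing the system does not require $a$.

Apply Lemma B.3 with $t=2k$ to obtain $H$. Introduce a spin $y_0$, and write bit $v$ of $H$ as $(1-y_0y_v)/2$. Then
$$
4H=c_0-\sum_{u<v}c_{uv}y_uy_v,
$$
with polynomially bounded integer coefficients. Let $M$ be the number of these spins. We may assume $M\ge|\Phi|$. We write $o_l,o_l'$ for the spins belonging to the outputs; they equal the output signs when $y_0=1$.

**Step iii: the model.** Put
$$
E_0=M\sum_{u<v}|c_{uv}|+2d+1,\qquad r=6E_0+M,\qquad L=(k+2)rE_0.
$$
Let $N$ be the smallest odd square that is at least $4(k+1)r$. The model consists of vertices 1 and 2 and, for each spin $y_v$, one block from Section B.4 with $L$ layers of size $N$.

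We add at most $E_0$ further edges. An endpoint of such an edge inside a block is called a port. Each port is used once, and the ports of a block lie in distinct layers whose indices are multiples of $(k+2)r$. Let $m_i\in[0.995,1]$ be the mean of port $i$ under the distribution $\mu^+$ of Lemma B.4. The edges are as follows.

- Join blocks $u$ and $v$ by $M|c_{uv}|$ edges. The edge with ports $i,i'$ has interaction $\mathrm{sign}(c_{uv})\operatorname{artanh}\{1/(2m_im_{i'})\}$.
- Join vertex 1 to a port in the block of each $o_l$, and vertex 2 to a port in the block of each $o_l'$. The edge at port $i$ has interaction $\operatorname{artanh}(\tau/m_i)$.
- Set $\beta_{12}=a\operatorname{artanh}\omega$.

All these interactions have absolute value at most 3, and every nonzero interaction in the model has absolute value at least $\alpha$. A block vertex has degree at most 11 and total absolute interaction at most $\lambda_0$.

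Vertices 1 and 2 have degree at most $d+1$. In the first case of Step i, their total interaction is at most $3d+1\le52k\le\lambda$. In the second, it is at most $1.2\tau d+1\le0.54\lambda+1\le\lambda$. This proves (a) and (b).

**Step iv: reduction to the spins $y$.** Fix $S$ with $|S|\le k$. Mark all ports and all block vertices in $S$. Connect two marked vertices of the same block when their layers differ by at most $r$, and call the resulting components groups. By the spacing of the ports, each group contains at most one port and at most $k+1$ vertices.

First omit the added edges, so that the blocks are independent. Apply Lemma B.4(a) to each block and Lemma B.4(c) to each group in turn. Up to distance $\mathrm{poly}(|\Phi|)e^{-r}$, the marked spins can be generated as follows: draw independent uniform signs $y_v$, and then draw the groups independently from the corresponding marginals of $\mu^{y_v}$.

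Restoring the added edges reweights both distributions by the same function of the ports and $x_1,x_2$. This function takes values in $[e^{-3E_0},e^{3E_0}]$, so the distance increases by a factor of at most $2e^{6E_0}$. The error is now $\mathrm{poly}(|\Phi|)e^{-M}$.

In the reweighted approximation, sum out the groups using $e^{J\sigma\sigma'}\propto1+\sigma\sigma'\tanh J$. Each edge between blocks $u$ and $v$ contributes $1+\mathrm{sign}(c_{uv})y_uy_v/2$. Hence $(x_1,x_2,y)$ has distribution proportional to
$$
9^{-MH(y)}(1+a\omega x_1x_2)\prod_{l=1}^d(1+\tau x_1o_l)(1+\tau x_2o_l'). \tag{A.2}
$$
The factors after the first lie between positive constants that depend only on $\lambda$ and $\alpha$. The function $H$ takes nonnegative integer values and has a zero. We may therefore replace $9^{-MH}$ by the indicator of $H=0$, at a cost of $O\{(2/9)^M\}$.

Given $(x_1,x_2,y)$, the marked spins split into independent cells. A cell is either a single group or two groups whose ports are joined by an edge. Its distribution depends only on $x_1,x_2$ and at most two of the $y_v$. To generate $X_S$, it thus suffices to generate $x_1,x_2$ and at most $2k$ specified spins $y_v$, and then the cells that meet $S$.

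**Step v: simulation without $a$.** By symmetry, we may condition on $y_0=1$ and multiply the final result by a uniform sign. Let $Q(\cdot\mid x_1,x_2)$ be the product distribution under which the $o_l$ have mean $\tau x_1$ and the $o_l'$ have mean $\tau x_2$. By Lemma B.3(a), the distribution (A.2) restricted to $H=0$ gives $(x_1,x_2,o,o')$ a weight proportional to
$$
(1+a\omega x_1x_2)\{1+(1-a)\omega f(\xi)\}\,Q(o,o'\mid x_1,x_2).
$$
Under $Q$, the $\xi_l$ are independent with mean $\tau^2x_1x_2$. A set $I$ of at most $4k$ outputs involves at most $4k$ indices $l$. By Lemma B.2, the conditional mean of $f(\xi)$ given these outputs is $x_1x_2$. For either value of $a$, the joint distribution of $x_1,x_2$ and the outputs in $I$ is therefore
$$
\tfrac14(1+\omega x_1x_2)\,Q_I(\cdot\mid x_1,x_2), \tag{A.3}
$$
where $Q_I$ is the marginal of $Q$ on $I$. This distribution can be sampled without knowing $a$.

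Given $x_1,x_2$ and all outputs, the other spins $y_v$ are uniform over the compatible zeros of $H$. Lemma B.3(b) generates the $2k$ required spins from at most $4k$ outputs, which we obtain from (A.3).

It remains to sample the cells. Each has at most $k+2$ spins. Its distribution is a product of at most two marginals of $\mu^\pm$, reweighted by at most one bounded interaction. Randall and Wilson (1999), building on Jerrum and Sinclair (1993), showed that a zero field Ising model with nonnegative interactions can be sampled to any distance $\zeta'$, in time polynomial in its size and $1/\zeta'$. Apply this to an isolated block and multiply by the majority sign of its first layer. By Lemma B.4(a), this samples $\mu^+$ with an additional error of at most $2Le^{-N}$.

Repeated sampling estimates the required marginals and the $m_i$ to any inverse polynomial accuracy. The cell probabilities are Lipschitz in these quantities, with a constant depending only on $k$. We can therefore make the total Monte Carlo error at most $\zeta$. All other errors sum to at most $2^{-|\Phi|}$ for large $|\Phi|$. This proves (c). ∎

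### A.3 Proofs of Corollary 1 and Theorem 4

Suppose that a randomized polynomial time algorithm finds, with probability at least $0.6$, the first bit of the solution of every large uniquely satisfiable circuit. By permuting the inputs and taking majority votes, it finds the whole solution with high probability.

Valiant and Vazirani (1986) gave a randomized polynomial time reduction that preserves unsatisfiability and turns a satisfiable formula into a uniquely satisfiable one with inverse polynomial probability. Repeat this reduction, run the algorithm under its time bound, and accept only a verified solution. This gives NP = RP. It therefore suffices to produce an algorithm for the first bit.

For Corollary 1, there are polynomially many marginal probabilities of order at most $k$. By Theorem 3(c), all of them can be estimated to accuracy $p^{-A}$ in polynomial time, with high probability. Recovering the graph then reveals the first bit, by Theorem 3(b).

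For the lower bound in Theorem 4, suppose that a polynomial time procedure has exponent $s<k+1$. Take the model of Theorem 3 and put $q=p^{-A}$, for a large fixed integer $A$. The sample size $n=\lceil bp^bq^{-s}\rceil$ is polynomial in $|\Phi|$. The probability that some observation has more than $k$ recorded entries is at most
$$
n(pq)^{k+1}\le2b\,p^{\,b+k+1-A(k+1-s)},
$$
which tends to zero when $A$ is large enough.

For each observation, draw its set of recorded positions, and stop if this set has more than $k$ elements. Otherwise, generate the recorded values by Theorem 3(c) with $\zeta=1/(100n)$. For large $|\Phi|$, the simulated sample is within distance $0.05$ of a true sample. The procedure thus finds the first bit with probability at least $2/3-0.05>0.6$. Unless NP = RP, we conclude that $s_{\rm poly}\ge k+1\ge\kappa/312$.

Filling missing entries with independent uniform signs turns the missing model into the flip model with the same $q$. The lower bound therefore holds for flips as well. The upper bound in both models follows from Theorem 1 and Section 5, because $\kappa(\lambda,\alpha/3)\le C\kappa(\lambda,\alpha)$. ∎

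## Appendix B

### B.1 A Lemma on the Criterion Function

**Lemma B.1.** *Under (C1), for $\|\theta\|_1\le\lambda$ and $i\ne j$,*
$$
\mathcal L(\theta)-\mathcal L(\theta^*)\ge e^{-3\lambda}(\theta_i-\beta_{ij})^2/2.
$$

*Proof.* Put $Z=z(X)$. Given the other spins, the probability of $X_j=\nu$ is proportional to $\exp(\nu\theta^{*\rm T}Z)$. Hence $\nabla\mathcal L(\theta^*)=0$. On the $l_1$ ball, the Hessian is at least $e^{-\lambda}E(ZZ^{\rm T})$. Finally, for any vector $v$,
$$
E(v^{\rm T}Z)^2\ge v_i^2E\{\mathrm{var}(X_i\mid X_{-i})\}\ge v_i^2/\cosh^2\lambda\ge e^{-2\lambda}v_i^2.
$$
Taylor's theorem gives the result. ∎

### B.2 A Lemma on Corrected Surrogates

**Lemma B.2.** *Let $K\ge1$ be an integer, let $\tau\in(0,1)$ be rational, and put $\rho=\tau^2$. There is an odd, rational valued function $f$ on $\{-1,1\}^d$ with the following property. If $\xi_1,\ldots,\xi_d$ are independent signs with common mean $\nu\rho$, where $\nu=\pm1$, then*
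$$
E\{f(\xi)\mid\xi_I\}=\nu\qquad\text{whenever }|I|\le K.
$$
*(a) For every $\tau$, one can take $d=2K+1$ and $|f|\le\tau^{-2d}$.*

*(b) For $\tau=0.99$, one can take $d=4K+1$ and $|f|\le2$.*

*Proof.* Let $f$ be symmetric and multilinear, and put $\pi(v)=f(v,\ldots,v)$. Expanding around $\nu\rho$ gives
$$
f(\xi)=\sum_{T\subseteq\{1,\ldots,d\}}b_{|T|}\prod_{l\in T}(\xi_l-\nu\rho),\qquad
\pi(v)=\sum_r\binom drb_r(v-\nu\rho)^r.
$$
Conditioning on $\xi_I$ keeps only the terms with $T\subseteq I$. It therefore suffices that $\pi(\pm\rho)=\pm1$ and that $\pi'$ be divisible by $(\rho^2-v^2)^K$.

Let $F_m$ be the multilinear extension of the majority of $2m+1$ signs, and put $\pi_m(v)=F_m(v,\ldots,v)$. Each partial derivative of $F_m$ is the probability that the other signs tie. Thus
$$
\pi_m'(v)=\gamma_m(1-v^2)^m,\qquad \gamma_m=(2m+1)\binom{2m}m4^{-m}\le2m+1.
$$

For (a), take $f(\xi)=F_K(\xi/\rho)$. Then $\pi(v)=\pi_K(v/\rho)$ has the required properties. Multilinear interpolation gives
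$$
|F_K(u)|\le\prod_l\frac{|1+u_l|+|1-u_l|}{2},
$$
so $|f|\le\rho^{-d}$.

For (b), put $m=2K$ and $\Delta=1-\rho^2<1/25$. Define the odd polynomial $V$ by $V(0)=0$ and
$$
V'(v)=\gamma_m\sum_{r<K}\binom mr\Delta^{m-r}(\rho^2-v^2)^r.
$$
By the binomial theorem, $(\pi_m-V)'$ is divisible by $(\rho^2-v^2)^K$. The absolute values of the coefficients of $V$ sum to at most
$$
(4K+1)\,9^K\,25^{-K-1}<0.1.
$$
Let $\widetilde V(\xi)$ be obtained from $V$ by replacing each $v^r$ with $e_r(\xi)/\binom dr$. Then $|\widetilde V|<0.1$ on the cube. Since $\pi_m$ is concave on $[0,1]$ and fixes both endpoints, $\pi_m(\rho)\ge\rho>0.98$. The function
$$
f=\frac{F_m-\widetilde V}{\pi_m(\rho)-V(\rho)}
$$
has the required properties, and $|f|\le1.1/0.88<2$. ∎

### B.3 A Lemma on Encoding Constraints

**Lemma B.3.** *Fix $t\ge1$. Consider a solvable system of quadratic equations over $\mathbb F_2$, with some variables designated as outputs. In polynomial time one can construct a quadratic polynomial $H$ in a set of bits that contains the outputs. It has polynomially bounded integer coefficients, is nonnegative on the cube, and has the following properties.*

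*(a) The outputs have the same distribution under a uniform zero of $H$ as under a uniform solution of the system.*

*(b) Under a uniform zero of $H$, the conditional distribution of any $t$ specified bits given all outputs depends on at most $2t$ outputs. These outputs can be identified, and the conditional distribution sampled, in polynomial time without knowing a solution.*

*Proof.* Replace each variable other than an output by the sum modulo two of $2t+1$ new bits, called shares. Expand each equation as $u_1+\cdots+u_m=0$, where each $u_l$ is a constant, a bit, or a product of two bits. Add zero terms so that $m>t$.

Give each $u_l$ its own bit. Enforce $u=vv'$ by the penalty $vv'-2uv-2uv'+3u$. Enforce equality to a bit or constant $v$ by $(u-v)^2$. Each penalty is zero when its relation holds and at least one otherwise.

For each equation, introduce bits $r_{ll'}=r_{l'l}$ for $l\ne l'$, and carry bits $b_{li}$. Impose the $m$ integer equations
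$$
u_l+\sum_{l'\ne l}r_{ll'}=2\sum_{i=0}^{\lceil\log_2m\rceil}2^ib_{li},\qquad l=1,\ldots,m,
$$
which we call rows. Let $H$ be the sum of all penalties and all squared row residuals.

The carry bits are determined by the other bits. The rows prescribe the parities of the degrees of a subgraph of the complete graph on $m$ vertices. On a connected graph, such parities are attainable exactly when their sum is even, and the number of subgraphs attaining them is then constant. Every solution of the original system therefore extends to the same number of zeros of $H$, and every zero arises in this way. This proves (a).

Each specified bit is a share, an output, or a member of a row. In the last case, select one row that contains it. Every equation has at least one unselected row, and its unselected rows form a complete graph. By the same counting fact, every assignment satisfying the selected rows has the same number of extensions. Given all shares and outputs, the selected rows are thus uniform subject only to their own equations. They can be sampled by linear algebra from their values $u_l$.

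In total, these values and the directly specified bits involve at most $2t$ shares and outputs. Given a solution of the original system, any $2t$ shares are independent and uniform. We may therefore draw the required shares as fair bits, which proves (b). ∎

### B.4 A Lemma on Ferromagnetic Blocks

We use the explicit expanders of Gabber and Galil (1981). There is a rational constant $\phi\in(0,1]$ such that, for every large square $N$, one can construct in polynomial time a graph on $N$ vertices with maximum degree at most 8, in which every set $B$ of at most $N/2$ vertices has at least $\phi|B|$ boundary edges.

Take $N$ odd. A *block* consists of $L$ copies of this graph, called layers. Edges within a layer have interaction $24/\phi$. Copies of the same vertex in consecutive layers are joined with interaction 8. Let $\mu$ be the resulting zero field Ising distribution. Let $\mu^+$ and $\mu^-$ be $\mu$ conditioned on all layers having a positive majority and a negative majority, respectively.

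**Lemma B.4.** *(a) The distance between $\mu$ and $(\mu^++\mu^-)/2$ is at most $2Le^{-N}$.*

*(b) Every spin has mean at least $0.995$ under $\mu^+$.*

*(c) Let $A,A'$ be vertex sets at graph distance greater than an integer $r$, with $|A|r\le N/4$. Under $\mu^+$ or $\mu^-$, the joint distribution of $(\sigma_A,\sigma_{A'})$ is within distance $|A|e^{-r}+2Le^{-N}$ of the product of its marginals.*

*Proof.* Suppose that the minority set of a given layer is $B$. Flipping $B$ satisfies edges within the layer of total interaction at least $24|B|$. It violates edges between layers of total interaction at most $16|B|$. The probability of this minority set is therefore at most $e^{-16|B|}$. A minority of size at least $N/8$ thus has probability at most $2^Ne^{-2N}\le e^{-N}$.

If two consecutive layers have smaller minorities and opposite majorities, they disagree in at least $3N/4$ positions. Flipping all layers on one side of this boundary multiplies the weight by at least $e^{8N}$. This event also has probability at most $e^{-N}$, and a union bound proves (a).

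Now work under $\mu^+$. Suppose that all spins in a nonempty set $F$ are negative. Let $B$ be the union of the connected components of negative spins that meet $F$. There are at most $2^{10t}$ possible sets $B$ of size $t$, since a breadth first search from $F$ records at most ten binary answers per vertex.

All boundary edges of $B$ are violated, and $B$ occupies less than half of each layer. Flipping $B$ preserves the positive majorities and multiplies the weight by at least $e^{48t}$. Consequently,
$$
\mu^+(\sigma_F\equiv-1)\le\sum_{t\ge|F|}(2^{10}e^{-48})^t\le\chi^{|F|},\qquad \chi=2^{11}e^{-48}. \tag{B.1}
$$
Taking $|F|=1$ proves (b).

For (c), draw independent $\sigma,\sigma'$ from $\mu^+$. At each vertex where they disagree, one of them is negative. By (B.1), a given vertex belongs to a disagreement component of size at least $r$ with probability at most $2^{10r}2^r\chi^r\le e^{-r}$. Also by (B.1), the probability that either configuration has a layer with at least $N/8$ negative spins is at most $2L\,2^N\chi^{N/8}\le2Le^{-N}$.

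Exchange the two configurations on all disagreement components that meet $A$. This is an involution. It preserves the product of the Ising weights, because the configurations agree on the outer boundary of these components.

Let $\mathcal E$ be the event that all these components have fewer than $r$ vertices and that both configurations have positive majorities in every layer, before and after the exchange. The event $\mathcal E$ is invariant under the exchange. Since $|A|r\le N/4$, the preceding bounds give
$$
\mathrm{pr}(\mathcal E^c)\le|A|e^{-r}+2Le^{-N}.
$$
On $\mathcal E$, the exchange turns $(\sigma_A,\sigma_{A'})$ into $(\sigma_A',\sigma_{A'})$. The distributions of these two pairs therefore differ by at most $\mathrm{pr}(\mathcal E^c)$. The second pair has independent components, which proves (c) for $\mu^+$. The result for $\mu^-$ follows by symmetry. ∎
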